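# Uniform drainage metrics exist on every closed manifold of dimension at most five

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(M^n,g)$ be closed and connected, with volume $V$ and scalar curvature $s$. The mean time $v_\epsilon(\cdot,q)$ for Brownian motion to reach the geodesic ball $B_\epsilon(q)$ solves $\Delta v=-1$ outside the ball, with $v=0$ on its boundary. Let $\bar v_\epsilon(q)$ be its average. Following Grotta-Ragazzo [GR], $g$ is a *uniform drainage metric* if $\bar v_\epsilon(q)-\bar v_\epsilon(q')\to0$ as $\epsilon\to0$ for all $q,q'$.

Let $G$ be the mean-zero Green function, $\ell$ the distance, $u_k$ the heat coefficients, and $a_k(q)=u_k(q,q)$. The *Robin function* $R$ is defined by Hadamard's expansion
$$G(x,q)=(4\pi)^{-n/2}\Big[\sum_{2k<n-2}\Gamma(\tfrac n2-k-1)\,u_k\,(4/\ell^2)^{\frac n2-k-1}-2u_{\frac n2-1}\log\ell\Big]+R(q)+O(\ell|\log\ell|).\tag{1}$$
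Terms with index $\frac n2-1$ are zero for odd $n$. Equivalently, $R$ is the finite part of $\int_0^\infty(K_t(q,q)-V^{-1})\,dt$, where $K_t$ is the heat kernel, plus a universal multiple of $a_{n/2-1}$ [GR, Theorem 3.1].

**Previous results.** On surfaces, uniform drainage means that $R$ is constant (Doyle–Steiner [DS]; see also [NTTT]). Okikiolu [O] found such a metric in every conformal class. Grotta-Ragazzo expanded $\bar v_\epsilon$ for $n=3,4$. He showed that uniform drainage means constant $R$ for $n=3$, and constant $s$ and $R$ for $n=4$. His examples for $n\ge3$ are homogeneous metrics and critical metrics of the heat trace. He asked whether some closed manifold admits no uniform drainage metric. I know of no general existence result in any dimension above two.

**Theorem A.** For every $n\ge3$ there are universal scalar curvature invariants $I_k$, of weight $2k$, such that
$$\frac{\bar v_\epsilon(q)}V=\sum_{0\le2k\le n-2}I_k(q)\,\epsilon^{2k+2-n}-\frac{2a_{n/2-1}(q)}{(4\pi)^{n/2}}\log\epsilon+R(q)+O(\epsilon|\log\epsilon|).$$
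Here $I_0=\Gamma(\frac n2-1)/(4\pi^{n/2})$, $I_1=s/(192\pi^2)$ for $n=4$, and $I_1=\frac{n-2}{6n(n-4)}I_0\,s$ for $n\ge5$.

Thus uniform drainage means that the $I_k$ with $2k<n-2$, $a_{n/2-1}$, and $R+I_{n/2-1}$ are all constant. For $n=5$ it means that $s$ and $R$ are constant.

The main result is the following.

**Theorem B.** Every closed connected manifold of dimension $3$, $4$ or $5$ carries a smooth uniform drainage metric. Such metrics are $C^0$-dense among all Riemannian metrics.

**Corollary C.** Every closed connected manifold of dimension $4$ or $5$ also has a conformal class containing no uniform drainage metric.

Theorem B answers Grotta-Ragazzo's question in dimensions $3$, $4$ and $5$. I do not settle existence for $n\ge6$.

**Method.** The linearizations of $s$ and $R$ are proportional to leading order, so the system is degenerate. We use the quadratic effect of rapid oscillations, in the spirit of Nash [N], and correct amplitudes iteratively, as Källén did [K]. Oscillations were applied to scalar curvature in [ART]. Oscillating errors are removed using a lower-order term of the linearization, given by the Weyl tensor.

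We use Hadamard's parametrix, Schauder estimates, the De Giorgi–Nash–Moser bound $|G|\le C\ell^{2-n}$, and the pseudodifferential calculus without proof.

## 2. Proof of Theorem A

Use normal coordinates at $q$. For a homogeneous harmonic polynomial $P$ of degree $l\ge1$, put $G_P(x)=P(\partial_y)G(x,y)|_{y=0}$. This function has mean zero and is harmonic away from $q$.

Differentiating Hadamard's parametrix gives, at $x=\epsilon\theta$ with $|\theta|=1$,
$$G_P=\epsilon^{2-n-l}\Big(c_lP(\theta)+\sum_{0<i<n+l-2}\epsilon^iP_i(\theta)\Big)+O(|\log\epsilon|),\qquad c_l\ne0 .$$
The $P_i$ are polynomials whose coefficients are linear in $P$ and universal of weight $i$ in the curvature. Likewise the sum in (1) contributes $\sum_{j\le n-2}\epsilon^{2-n+j}G_j(\theta)+O(\epsilon)$, with $G_j$ a polynomial of weight $j$ and $G_1=0$.

Set
$$U=G(\cdot,q)+\sum_{j=2}^{n-2}\sum_{l\ge1}\epsilon^{j+l}G_{P_{j,l}}.$$
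Choose the finitely many $P_{j,l}$ by induction on $j$, so as to cancel the nonconstant spherical harmonics at order $\epsilon^{2-n+j}$ on $\partial B_\epsilon$. The remaining constant is an $O(n)$-invariant of weight $j$, so it vanishes for odd $j$. Call it $I_{j/2}$.

On $\partial B_\epsilon$ we now have $U=c(\epsilon)+O(\epsilon|\log\epsilon|)$, where $c(\epsilon)$ is the claimed expansion. Outside the ball, $\Delta U=1/V$. The maximum principle gives $v_\epsilon/V=c(\epsilon)-U+O(\epsilon|\log\epsilon|)$. Since $\int_{M\setminus B_\epsilon}U=O(\epsilon^2|\log\epsilon|)$, the expansion follows.

Finally, $I_1$ is the spherical mean of $G_2$. Its value follows from $u_0=1+\frac1{12}\mathrm{Ric}(x,x)+O(|x|^3)$ and $a_1=s/6$. ∎

## 3. Plane waves

From now on $n\in\{3,4,5\}$. Put $\Phi=(\Phi_1,\Phi_2)=(s,R)$ for $n=4,5$, and $\Phi=\Phi_1=R$ for $n=3$. We must make $\Phi$ constant.

For a field $h$ of $g$-symmetric endomorphisms, write
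$$\Phi(ge^h)=\Phi(g)+\sum_{p\ge1}\Phi^{(p)}(h,\dots,h),\qquad L=\Phi^{(1)},\quad Q=\Phi^{(2)}.$$
Let $TT(\xi)$ be the space of trace-free symmetric endomorphisms annihilating $\xi$. Let $\mathrm{Rm}_\xi$ and $W_\xi$ be the Jacobi operators of the Riemann and Weyl tensors. They are quadratic in $\xi$. We have $W_\xi\in TT(\xi)$, and the $W_\xi$ determine $W$. Put
$$\gamma_n=(4\pi)^{-n/2}\Gamma(1-\tfrac n2)B(\tfrac n2,\tfrac n2),\qquad c_n=\tfrac16(n-2)(n-4)\gamma_n .$$
As $n\to4$, $\gamma_n\sim1/(48\pi^2(n-4))$. So $c_4$, defined as a limit, and $c_5$ are nonzero.

**Lemma 1.** On Euclidean $\mathbb R^n$, let $h=\sum H_\alpha e^{i\alpha x_1}$ be a finite sum over $\alpha\neq0$.

(a) To first order, $\delta R=\mathsf z(\omega)\delta s$ in the mode $\omega$. Here $\mathsf z=-\frac{n-2}2\gamma_n|\omega|^{n-4}$ for odd $n$, and $\mathsf z$ is affine in $\log|\omega|$ for $n=4$. Moreover $\delta s=0$ if $H_\omega\in TT(dx_1)$, and $\delta s=(n-1)\omega^2e^{i\omega x_1}$ if $H_\omega=I$.

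(b) If all $H_\alpha\in TT(dx_1)$, the second-order term of $(s,R)$ is
$$\sum\big(\tfrac14\alpha\beta,\ \mathsf r(\alpha,\beta)\big)\operatorname{tr}(H_\alpha H_\beta)e^{i\omega x_1},\qquad\omega=\alpha+\beta .$$
For $t>0$, $\mathsf r(t,-t)=\frac14\gamma_nt^{n-2}$ if $n$ is odd, and $\mathsf r(t,-t)=t^2\big(\frac{\log t}{192\pi^2}+\text{const}\big)$ if $n=4$.

(c) For $n=4,5$ and $\omega\ne0$, the function $\mathsf q=\mathsf r-\frac14\alpha\beta\,\mathsf z(\omega)$ is homogeneous of degree $n-2$. For nonzero integers, $|\omega|^6|\mathsf q|\le C|\alpha\beta|^{n+2}$. For integers $l\ge1$, $|\mathsf q(l+1,-1)|\ge l^{n-4}/C$.

*Proof.* Let $\mathsf f_\omega=\int_0^1e^{-t\omega^2v(1-v)}dv$, the form factor of [BV]. For the operator $-d^2/dx^2+\sum U_\alpha e^{i\alpha x}$, Duhamel's formula gives
$$(4\pi t)^{1/2}K_t(x,x)=1-t\sum U_\omega\mathsf f_\omega e^{i\omega x}+t\sum U_\alpha U_\beta\frac{\alpha\mathsf f_\alpha+\beta\mathsf f_\beta-\omega\mathsf f_\omega}{\alpha\beta\omega}e^{i\omega x}+\cdots.\tag{2}$$
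To check this, take Laplace transforms in $t$ and use $\beta D_{p+\alpha}+\alpha D_{p-\beta}-\omega D_p=\alpha\beta\omega$, where $D_p=p^2+\text{const}$.

Components of $h$ involving $dx_1$ are Lie derivatives and contribute nothing at first order. For the other components, take the Fourier transform in $x_2,\dots,x_n$ and conjugate by $e^{\operatorname{tr}h/4}$. This gives the potential
$$|k|^2-k\cdot hk+\tfrac12k\cdot h^2k+\tfrac14\operatorname{tr}h''+\cdots.$$
Integrate (2) over $k$ and divide by the volume density. The coefficients of $(4\pi t)^{n/2}K_t$ that correspond to $\mathsf z$ and $\mathsf r$ are
$$k_1=\frac{t\mathsf f_\omega}4+\frac{\mathsf f_\omega-1}{2\omega^2},\qquad k_2=-\frac{\mathsf f_\omega}4+\frac{\alpha\mathsf f_\alpha+\beta\mathsf f_\beta-\omega\mathsf f_\omega}{2t\alpha\beta\omega}.$$
At $\omega=0$, $k_2=(\mathsf f_\alpha-1)/4$.

Now take finite parts, using the analytic continuation of $\int_0^\infty t^{-b}\mathsf f_\omega\,dt=\Gamma(1-b)B(b,b)|\omega|^{2b-2}$. This gives (a), (b) and
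$$\mathsf q=-\frac{\gamma_n}4\Big[|\omega|^{n-2}-\frac{n-2}2\alpha\beta|\omega|^{n-4}+\frac{\alpha|\alpha|^n+\beta|\beta|^n-\omega|\omega|^n}{(n+1)\alpha\beta\omega}\Big].$$
The function $k_2-\frac14\alpha\beta k_1$ is bounded and is $O(t^2)$ at $0$. So the integral defining $\mathsf q$ converges for real $2<n<6$, and we may let $n\to4$:
$$\mathsf q=-\frac1{960\pi^2}\Big[\omega^2-\frac72\alpha\beta+\frac{\alpha^5\log|\alpha/\omega|+\beta^5\log|\beta/\omega|}{\alpha\beta\omega}\Big].$$
In both dimensions, Taylor expansion gives $\mathsf q\sim\frac{n-3}{4(n-2)}c_n|\omega|^{n-4}\beta^2$ as $\beta/\alpha\to0$. For integers of comparable size, $|\mathsf q|\le C|\alpha|^n$.

It remains to see that $\mathsf q(\alpha,-1)\ne0$ for integers $\alpha\ge2$. For $n=5$ it equals $\gamma_5(\alpha^2+\alpha+1)/(12\alpha)$. For $n=4$ the bracket is a positive rational plus a rational multiple of the logarithm of a rational. It is nonzero because $e$ is transcendental. ∎

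Write $\mathsf m(t)=(-t^2/4,\mathsf r(t,-t))$, omitting the first entry when $n=3$.

## 4. Oscillating metrics

### Conventions

Objects are now families depending on $\lambda\to\infty$, possibly along a sequence. The norm $\|\cdot\|_r$ is the $C^r$ norm of a fixed metric $g_0$.

* $u\lesssim v$ means $|u|\le C_\delta\lambda^\delta v$ for every $\delta>0$.
* *Negligible* means $O(\lambda^{-N})$ in every $C^r$, for every $N$.
* $c>0$ denotes a small exponent depending only on $n$.
* Values of $\Phi$ are measured by $|(s,R)|_*=\lambda^{-2}|s|+\lambda^{2-n}|R|$, with $s$ omitted when $n=3$.

A family $u$ has *scale $\mu$* if, for some $b$, $\|u\|_r\lesssim\lambda^b\mu^r$ for all $r$. Interpolation between $C^0$ and arbitrarily high norms gives
$$u\text{ has scale }\mu\ \text{ and }\ u\lesssim\lambda^{-m}\quad\Longrightarrow\quad\|u\|_r\lesssim\lambda^{-m}\mu^r\ \text{ for all }r.\tag{3}$$

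A *background* is a metric $g$ of scale $\mu$, uniformly equivalent to $g_0$, with $\|g\|_{r_0}\lesssim1$. Here $r_0\ge n+2$ is a fixed large integer. We use phases $\psi_j$ on open sets $U_j$ in two situations.

* **(I)** $\mu=\lambda^{1/2}$. The $U_j$ are balls of radius comparable to $1/\mu$, with bounded overlap. Each $\psi_j$ is linear in a chart, with slope $O(\lambda)$.
* **(II)** $\mu=1$, or $\mu=\lambda^\delta$ with $\delta$ small, and $g$ is bounded in $C^\infty$. There is one phase $\lambda\varphi$, with $\varphi$ fixed and $d\varphi\ne0$ on $\overline U$.

A *wave* is $Ae^{i\psi}$, where $\psi=\sum l_j\psi_j$ and $A$ has scale $\mu$. The integers $l_j$ are bounded in (I) and $\lesssim1$ in (II). If $l_j\ne0$, then $A$ must be supported in $U_j$, at distance at least $\text{const}/\mu$ from its boundary.

The wave is *slow* if all $l_j=0$, and *oscillating* otherwise. We shall arrange that $|d\psi|\ge\text{const}\cdot\lambda$ for every oscillating wave that occurs.

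Given a sum of waves, multiply it by $e^{-i\psi}$ and mollify at length $\lambda^{-3/4}$, using a kernel with many vanishing moments. This recovers the amplitude of $e^{i\psi}$ up to $O(\lambda^{-N})$. So a bound on the sum bounds each amplitude. All sums used to perturb a metric are taken real.

### Size, structure and freezing

Put $\|h\|_{(\lambda)}=\sum_{j\le n+2}\lambda^{-j}\|h\|_j$.

**Lemma 2.** There is $C_\lambda\lesssim1$ such that $h\mapsto\Phi(ge^h)(x)$ is holomorphic for $\|h\|_{(\lambda)}<1/C_\lambda$ and bounded there by $C_\lambda$ in $|\cdot|_*$. Hence
$$|\Phi^{(p)}(h_1,\dots,h_p)(x)|_*\lesssim\prod\|h_i\|_{(\lambda)},$$
and Taylor remainders obey the corresponding bounds. If $h_1=0$ on $B_d(x)$ with $\lambda d$ large, the bound gains a factor $(\lambda d)^{2-n}$.

*Proof.* Only $R$ needs discussion. Multiply lengths by $\lambda$. Interior estimates give $|\nabla G|\lesssim\ell^{1-n}$ and $|\nabla_x\nabla_yG|\lesssim\ell^{-n}$.

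Let $\mathcal G$ be the Green operator of $g$. Consider vector fields whose $C^{1/2}$ norm on $B_1(y)$ is $O((1+\ell(x,y))^{1-n})$. On this space $\nabla\mathcal G\operatorname{div}$ has norm $\lesssim1$. Indeed, Schauder estimates handle distances below $1$, and the remaining convolution costs a factor $\log\lambda$.

For $\gamma=ge^h$, construct a parametrix $P_\gamma$ at $x$ from the Taylor polynomial of $\gamma$, through homogeneity $2$, and cut it off in $B_1(x)$. Then $f_\gamma=\Delta_\gamma P_\gamma+\delta_x\in C^{1/2}$ depends holomorphically on $h$.

Write $G_\gamma(x,\cdot)=P_\gamma+u$, so that $\Delta_\gamma u=V_\gamma^{-1}-f_\gamma$. A Neumann series solves for $\nabla u$ in the space above, holomorphically in $h$. Green's representation and the mean-zero condition give $u\lesssim1$. Since $R_\gamma(x)$ is $u(x)$ plus an analytic function of the jet of $\gamma$, the first assertion follows.

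Away from $x$, the first variation of $R_\gamma(x)$ has kernel
$$\nabla G\otimes\nabla G-\big(\tfrac12|\nabla G|^2+G/V\big)\gamma^{-1},\qquad G=G_\gamma(x,\cdot).\tag{4}$$
Its $L^1$ norm beyond distance $\lambda d$ is $\lesssim(\lambda d)^{2-n}$, also for complex $h$. Cauchy's estimates finish the proof. ∎

The proof also works on $\mathbb R^n$, with an arbitrarily small loss in the decay exponents.

**Lemma 3.** If the $h_i$ are waves, then $\Phi^{(p)}(h_1,\dots,h_p)$ is a wave modulo a negligible function. Its phase is the sum of their phases. If it oscillates, its support may be taken within $\theta/\mu$ of the supports of the $h_i$, for any fixed $\theta>0$. Also, $\Phi(g)$ has scale $\mu$.

The same holds with an additional parameter in $[0,1]$, counted as a variable in the definition of scale.

*Proof.* Expand the Green operator of $ge^h$ by the resolvent identity and restore the mean-zero normalization. This expresses the derivatives of $R$ through three kinds of terms:

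* local differential expressions;
* finite parts on the diagonal of chains $\mathcal GB_1\mathcal G\cdots B_j\mathcal G$, where $B_i=\operatorname{div}(b_i\nabla)$ and $b_i$ is polynomial in the $h$'s;
* chains applied to polynomials in the $h$'s, together with integrals of such expressions and of the polynomials.

Split $\mathcal G=\mathcal G'+\mathcal G''$ by cutting off the kernel at a small multiple of $1/\mu$, and multiply lengths by $\mu$. Then $\mathcal G'$ is a classical pseudodifferential operator of order $-2$, with all seminorms $\lesssim1$. Locally we may take the phases linear. In (I) their nonlinear parts can be absorbed in the amplitudes, and in (II) we use $\varphi$ as a coordinate.

The operator $\mathcal G'$ and its iterated commutators with coordinate derivatives have integrable kernels. So $e^{-i\xi y}\mathcal G'e^{i\xi y}$ is bounded on each $C^r$, uniformly in $\xi$, and $\mathcal G'$ maps waves to waves of the same phase.

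The kernel of $\mathcal G''$ has scale $\mu$ in the original units. Its outputs are therefore slow, and it sends oscillating waves to negligible functions by integration by parts.

These facts handle the third kind of term. They also handle a diagonal chain containing a factor $\mathcal G''$. The block from its first to its last $\mathcal G''$ has a kernel of scale $\mu$, which is negligible unless the block has total phase zero. The remaining factors act on this kernel in its two variables separately.

It remains to treat a chain $T$ containing only factors $\mathcal G'$. Its coordinate finite part is bounded by finitely many symbol seminorms, and satisfies $\partial_k\mathrm{FP}(T)=\mathrm{FP}([\partial_k,T])$. Let $\xi$ be the total frequency. By Leibniz' rule, $\partial_k-i\xi_k$ either differentiates an amplitude or replaces a factor $\mathcal G'$ by a commutator of the same type. So all iterates of these derivatives are bounded by one power of $\lambda$, as required.

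Parameter derivatives obey the same Leibniz rule. ∎

The *frozen value* of $\Phi^{(p)}(h_1,\dots,h_p)(x)$ is its value on the Euclidean space $T_xM$, with amplitudes replaced by their values at $x$ and phases by their linearizations.

**Lemma 4.** For $p=1,2$ and waves $h_i\lesssim1$, the true and frozen values differ by $\lesssim\lambda^{-c}$ in $|\cdot|_*$.

*Proof.* Multiply lengths by $\lambda$. By Lemma 2, cutting off the waves at radius $d=\lambda^\delta$ costs a negative power of $d$, on both $M$ and $T_xM$. Freezing them there costs $d^2\lambda^{-1/2}$. Making $g$ Euclidean on the ball of radius $\lambda^{1/2}$ costs $\lambda^{-1/2}$.

On $B_d(x)$, the Green function now differs from the Euclidean one by a smooth function. This function and its derivatives are $O(\lambda^{(2-n)/2})$. Its contribution to the chains, and that of the volume terms, is $O(d^C\lambda^{(2-n)/2})$. Take $\delta$ small. ∎

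### The Weyl term

Let $n=4,5$. Let $Z$ be the operator whose kernel at $x$, in normal coordinates, is the inverse Fourier transform of $\mathsf z(|\xi|)$, cut off outside a small ball.

**Lemma 5.** For every $\delta>0$, $L_2-ZL_1$ is pseudodifferential of order $n-4+\delta$. On $H\in TT(\xi)$ its symbol is
$$c_n|\xi|^{n-6}\langle W_\xi,H\rangle$$
modulo order $n-5+\delta$.

*Proof.* In normal coordinates $y$ at $x$, the kernel of $L_2$ is the finite part of (4), plus derivatives of $\delta_x$ with universal curvature coefficients. The latter arise from the subtraction in (1) and from the choice of finite part.

Expand the kernel of $L_2-ZL_1$ by curvature weight. Weight $0$ cancels by Lemma 1(a), and there is no weight $1$. After weight $2$, the remainder is conormal of size $O(|y|^{5-2n-\delta})$, so it has order $n-5+\delta$. This remainder includes the nonlocal part of $G$, which first enters at size $|y|^{1-n}$.

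The weight-two symbol is linear in the curvature and $O(n)$-equivariant. On $TT(\xi)$ it is therefore
$$A|\xi|^{n-6}\langle\mathrm{Rm}_\xi,H\rangle+A'|\xi|^{n-4}\langle\mathrm{Ric},H\rangle,$$
where $A,A'$ are universal and a priori affine in $\log|\xi|$.

To find $A$, assume $\mathrm{Ric}(x)=0$. Through weight two, $G$ equals the Euclidean radial function $G_0$, and $g^{-1}=I+\frac13\mathrm{Rm}_y$. The Laplacian and the contravariant Hessian of a radial function are Euclidean to this weight. Also $L_1^*Z=\nabla^2Z-(\Delta Z)g^{-1}-Z\,\mathrm{Ric}$.

The trace of the weight-zero identity gives $\Delta Z=\frac{n-2}{2(n-1)}|\nabla G_0|^2$. So the weight-two kernel is
$$-\frac{|\nabla G_0|^2\,\mathrm{Rm}_y}{6(n-1)},\qquad|\nabla G_0|^2=\frac{\Gamma(n/2)^2}{4\pi^n}|y|^{2-2n}.$$
The entries of $\mathrm{Rm}_y$ are harmonic quadratics $P$. The Fourier transform of $P(y)|y|^{2-2n}$ is
$$-\pi^{n/2}2^{4-n}\frac{\Gamma(3-n/2)}{\Gamma(n-1)}P(\xi)|\xi|^{n-6}.$$
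This gives $A=c_n$.

To find $A'$, use $\mathbb H^2\times\mathbb R^{n-2}$ with $\xi=\omega\,dx_1$ in the flat factor, so that $\mathrm{Rm}_\xi=0$. Take $H$ equal to $I$ on $\mathbb H^2$, to $-2$ on $\partial_{x_2}$, and to $0$ on the other directions. Then $\langle\mathrm{Ric},H\rangle=s$ and $\delta s=-se^{i\omega x_1}$. Separation of variables and (2) give
$$\delta K_t=t\mathsf f_\omega K_t\big(-\partial_t\log K_t^{\mathbb H^2}-t^{-1}\big)e^{i\omega x_1}=-t\mathsf f_\omega K_t\big(\tfrac s6+O(t)\big)e^{i\omega x_1}.$$
Hence, up to lower order as $\omega\to\infty$,
$$A'\omega^{n-4}=\int_0^\infty(4\pi t)^{-n/2}\big(k_1-\tfrac16t\mathsf f_\omega\big)dt=-\frac{c_n}{n-2}\omega^{n-4}.$$
Finally, $\langle W_\xi,H\rangle=\langle\mathrm{Rm}_\xi-\frac{|\xi|^2}{n-2}\mathrm{Ric},H\rangle$ on $TT(\xi)$. ∎

### Removing oscillating errors

Fix a large $N$. By Lemmas 1(a), 3 and 4, dividing by the frozen symbol solves $L_1(wI)=f$ for an oscillating wave $f$, with relative error $\lambda^{-c}$. Repetition reduces the error to $O(\lambda^{-N})$. The resulting *conformal wave* $w$ obeys the same bound as $|f|_*$.

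In particular, let $k=Ae^{i\psi}\lesssim1$ be oscillating, with $A\in TT(d\psi)$. There is a conformal wave $w\lesssim\lambda^{-c}$ such that $k^\sharp=k+wI$ satisfies $L_1k^\sharp=O(\lambda^{-N})$. For $n=4,5$, Lemma 5 then gives
$$L_2k^\sharp-c_n|d\psi|^{n-6}\langle W_{d\psi},A\rangle e^{i\psi}\lesssim\lambda^{n-4-c}.\tag{5}$$
To see this, localize to radius $1/\mu$ by Lemma 3 and expand the symbol about $d\psi(x)$. This uses a fixed finite number of symbol seminorms. They are $\lesssim1$ if $r_0$ is large, because multiplying lengths by any $\lambda^\delta$ makes $g$ bounded in $C^{r_0}$.

## 5. Approximate and exact solutions

**Proposition 6.** Let $g$ be a background with $\mu=\lambda^{1/2}$, and assume $|W|\gtrsim1$ if $n\ge4$. Let $a=\lambda^{-m}$, where $m\ge3$ for $n\ge4$ and $m\ge\frac14$ for $n=3$. Suppose $F$ has scale $\mu$ and $|F-\Phi(g)|_*\lesssim\lambda^{-1/2}a^2$. Then for every $N$ there is a sum of waves $h\lesssim a$ with
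$$\Phi(ge^h)=F+a^2\mathsf m(\lambda)+O(\lambda^{-N}).$$

*Proof.* By Lemma 2 we may replace $\Phi$ by a Taylor polynomial. The construction has finitely many steps, so the integers $l_j$ that occur are bounded in advance.

*Phases.* Take functions $\chi_j$ of scale $\mu$ with $\sum\chi_j^2=1$, subordinate to balls as in (I). Give each ball two phases, with
$$|d\psi_{j1}|\in[\lambda/3,\lambda/2],\qquad|d\psi_{j2}|\in[2\lambda,3\lambda].$$
We require every nontrivial combination $\psi$ that occurs to satisfy $|d\psi|\ge\theta\lambda$ and, for $n\ge4$, $|W_{d\psi}|\ge\theta\lambda^2|W|$.

Choose the covectors successively at the centres of the balls. Each choice must avoid boundedly many sublevel sets of polynomials of degree at most two, whose normalized leading coefficients are bounded below. This is possible for small $\theta$. The inequalities persist on the balls after halving $\theta$.

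By (5) and conformal waves, an oscillating error $f$ with $|f|_*\lesssim\eta$ can now be cancelled by $Lk$, up to $\lambda^{-c}\eta$. Here $k\lesssim\lambda^2\eta$ for $n\ge4$, and $k\lesssim\eta$ for $n=3$. If $h\lesssim a$ and $\eta\le a^2$, adding $k$ changes the nonlinear terms by $\lesssim a\sup|k|\lesssim\lambda^{-c}\eta$.

*Main term.* Choose unit sections $H_{ji}$ of $TT(d\psi_{ji})$ of scale $\mu$, and put
$$h_0(b)=\sqrt2\,a\sum_{j,i}b_i\chi_jH_{ji}\cos\psi_{ji}.$$
By Lemmas 1–4, the slow part of $Q(h_0,h_0)$ is
$$a^2\sum_ib_i^2\mathsf m_i,\qquad\mathsf m_i=\sum_j\chi_j^2\,\mathsf m(|d\psi_{ji}|),$$
up to $\lambda^{-c}a^2$ in $|\cdot|_*$.

For $n=5$ the function $\mathsf r(t,-t)/t^2$ is linear in $t$, and for $n=4$ it is affine in $\log t$. The two frequency ranges lie on opposite sides of $\lambda$. So $\mathsf m(\lambda)=\sum b_i^2\mathsf m_i$, with $b_i$ of scale $\mu$ bounded above and below. The matrix $(\mathsf m_1,\mathsf m_2)$ has inverse $\lesssim1$ with respect to $|\cdot|_*$. For $n=3$, take $b_1=b_2$.

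*Iteration.* Start with $h_0^\sharp$ and remove its oscillating error, which has size $a^2$. The whole error is then $\lesssim\eta=\lambda^{-c}a^2$.

Cancel its slow part by changing $b$ by $\lesssim\eta/a^2$ in $h_0(b)^\sharp$. Since $h-h_0\lesssim\lambda^{-c}a$, the new slow error is $\lesssim\lambda^{-c}\eta+\eta^2/a^2$. The new oscillating error is $\lesssim\eta$, and we remove it as before. Each such cycle gains $\lambda^{-c}$. ∎

**Proposition 7.** Let $g$ and $F$ be families depending on $\Lambda\to\infty$, with every $C^r$ norm polynomially bounded. Assume that:

* $g$ is uniformly equivalent to $g_0$;
* $|W|\ge\Lambda^{-C}$ if $n\ge4$;
* $\sup|F-\Phi(g)|=O(\Lambda^{-N})$ for all $N$.

Then for large $\Lambda$ there are smooth metrics $g'$ such that $g'-g$ is negligible and $\Phi(g')-F$ is a negligible *constant*.

*Proof.* We first establish a uniform step for metrics with a fixed equivalence constant to $g_0$. Conditions on $W$ are omitted for $n=3$.

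*Claim.* For each integer $m\ge2r_0$ there is $A_m$ with the following property. Suppose $\Lambda\ge2$, $\lambda\ge\Lambda^{A_m}$, and
$$\|g\|_{r_0}\le\Lambda,\qquad|W|\ge1/\Lambda,\qquad\|F\|_{20m}\le\lambda,\tag{6}$$
$$\|g\|_{20m}\le\lambda^{6m},\qquad|F-\Phi(g)|\le\lambda^{-2m}.\tag{7}$$
Then there are a metric $g^+$ and a constant $v$ with $\|g^+-g\|_{\lfloor m/2\rfloor}\le\lambda^{-m/4}$ and $|v|\le\lambda^{-m}$. Moreover $(g^+,F+v)$ satisfies (7) with $\lambda^4$ in place of $\lambda$, for both $m$ and $m+1$.

If the claim fails, there is a sequence of counterexamples with $\lambda\to\infty$ and $\Lambda\lesssim1$. Mollify $g$ and $F$ at length $\lambda^{-1/2}$, with a kernel of order $20m$. The results have scale $\lambda^{1/2}$, and
$$\|\tilde g-g\|_m\lesssim\lambda^{-3m},\qquad\tilde F-F\lesssim\lambda^{1-10m}.$$
Lemma 2 gives $|\tilde F-\Phi(\tilde g)|_*\lesssim\lambda^{-2m-1}$. Apply Proposition 6 with $N=10m$, and put $g^+=\tilde ge^h$ and $v=\lambda^{-2m}\mathsf m(\lambda)$. Since $\|h\|_r\lesssim\lambda^{r-m}$ and $\|g^+\|_r\lesssim\lambda^r$, all the conclusions hold far along the sequence. This contradiction proves the claim.

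Now replace $\Lambda$ by a fixed power, so that the first two conditions of (6) hold with a factor $2$ to spare. Fix $m$ and start with $\lambda_0=\Lambda^A$, where $A$ is large. Conditions (6) and (7) hold for large $\Lambda$.

Iterate the claim with $\lambda_{j+1}=\lambda_j^4$. The changes are summable and small enough to preserve (6). Increase $m$ by one whenever $\lambda_j$ is large enough for the claim with $m+1$. This happens infinitely often, because $\Lambda$ is fixed and $F$ changes only by bounded constants.

The metrics therefore converge in $C^\infty$ to a solution of $\Phi(g')=F+\text{const}$. The total change is at most $2\lambda_0^{-m/4}$ in $C^{\lfloor m/2\rfloor}$, for the initial $m$. Letting the initial $m$ tend to infinity slowly with $\Lambda$ makes the changes negligible. ∎

Choosing $\Lambda$ to grow slowly gives a useful special case.

**Corollary 8.** Let $n\ge4$, and let $g$ be a fixed metric with $W$ nowhere zero. If $F_j\to\Phi(g)$ in $C^\infty$, then for large $j$ there are metrics $g_j\to g$ in $C^\infty$ with $\Phi(g_j)-F_j$ constant.

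**Proof of Theorem B for $n=3$.** Apply Proposition 6 to any fixed metric, with $F=0$ and $m=\frac14$. For each $N$ we have $\|ge^h\|_r\lesssim\lambda^r$. Let $N\to\infty$ slowly with $\lambda$, and apply Proposition 7. The resulting metrics have constant $R$ and converge to $g$ in $C^0$. ∎

## 6. One large wave

Let $n=4,5$. Here Proposition 6 corrects only small errors. To change $R$ by a fixed amount we use a wave whose curvature dominates that of the background.

### Profiles

For $\zeta(\theta)=\sum_{l\ne0}\zeta_le^{il\theta}$, define
$$\mathbf q(\zeta)=\sum_{l\ne l'}\mathsf q(l,-l')\zeta_l\bar\zeta_{l'}e^{i(l-l')\theta},\qquad\sigma(\zeta)=\sum_l(l^2,w_l)|\zeta_l|^2 .$$
Here $w_l=l^2\log|l|$ for $n=4$, and $w_l=|l|^3$ for $n=5$. By Lemma 1,
$$\sum_l\mathsf m(|l|t)|\zeta_l|^2=M_t\,\sigma(\zeta)$$
for an invertible matrix $M_t$. The matrix $M_t^{-1}M_{tu}$ is independent of $t$ and smooth in $u$.

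For $0\le b\le1$, give profiles the norm $\sum|l|^{n+2}e^{b|l|}|\zeta_l|$. Give real mean-zero functions $y$ the norm $\sum|l|^6e^{b|l|}|y_l|$.

**Lemma 9.** There are $\sigma_*\in\mathbb R^2$ and a smooth family $\zeta_\sigma$, for $\sigma$ near $\sigma_*$, with
$$\mathbf q(\zeta_\sigma)=0,\qquad\sigma(\zeta_\sigma)=\sigma .$$
The profiles can be taken arbitrarily close to $e^{i\theta}$ in the norm with $b=1$. The derivative $D\mathbf q(\zeta_\sigma)$ has a right inverse that is smooth in $\sigma$ and bounded uniformly in $b$.

*Proof.* By Lemma 1(c), $\mathbf q$ is a bounded quadratic map. Its derivative at $e^{i\theta}$ is an isomorphism on the modes $l\ge2$, since there it is $y_l=\mathsf q(l+1,-1)\zeta_{l+1}$. A Neumann series gives the right inverse nearby.

Fix $\zeta_1=1$ and $\zeta_{-2}=\tau$, and set the other negative modes to zero. The implicit function theorem solves $\mathbf q=0$, with the remaining modes $O(\tau)$. Along this curve,
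$$\sigma_2/\sigma_1=w_1+C\tau^2+O(\tau^3),\qquad C>0,$$
because $w_l/l^2>w_1$ for $|l|\ge2$. Near a small $\tau\ne0$, varying $\tau$ and multiplying $\zeta$ by a scalar therefore makes $\sigma$ a local coordinate. ∎

### Local solvability

Call a metric *admissible* if $s$ is a negative constant and $W$ vanishes nowhere. Call it *elliptic at $x$* if $W_\xi(x)\ne0$ for all $\xi\ne0$.

An open set $U$ is a *solvability set* for $g_1$ if, for each $g$ near $g_1$ in $C^\infty$, there is a linear operator $\mathcal B$ with
$$L_1\mathcal Bf=f_1\ \text{ on }M,\qquad L_2\mathcal Bf=f_2\ \text{ on }U.$$
We require $\mathcal B$ to be continuous on $C^\infty$, uniformly for $g$ in bounded sets.

**Lemma 10.** For an admissible metric, the empty set is a solvability set. So is some neighbourhood of each elliptic point.

*Proof.* The operator $L_1(wI)=-(n-1)\Delta w-sw$ is invertible. This proves the first assertion and reduces the second to $f_1=0$.

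Near the elliptic point, quantize the symbol $c_n^{-1}|\xi|^{6-n}W_\xi/|W_\xi|^2$. Add the conformal correction that makes $L_1$ vanish. This correction has lower order, because the symbol lies in $TT(\xi)$. By Lemma 5 the resulting operator $\mathcal B_0$ satisfies
$$L_1\mathcal B_0=0,\qquad L_2\mathcal B_0=\vartheta+S,$$
where $\vartheta=1$ near the point and $S$ has negative order.

The operator $S$ is compact on $L^2$. So $\|\vartheta'S\|<\frac12$ for a cutoff $\vartheta'$ of small support, also for nearby metrics. Then $\mathcal B_0(1+\vartheta'S)^{-1}f_2$ is a solution where $\vartheta'=1$. The higher estimates follow by bootstrapping. ∎

### The construction

**Proposition 11.** Let $g_1$ be admissible, and assume the following.

* $\chi\ge0$ is smooth, and $\Omega=\{\chi>0\}$ has smooth boundary. Near $\partial\Omega$, $\chi$ is $e^{-1/\operatorname{dist}(\cdot,\partial\Omega)}$ times a smooth positive function.
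* $\varphi$ has no critical point on $\overline\Omega$, and $X_1,X_2$ are orthonormal sections of $TT(d\varphi)$ there.
* Near $\partial\Omega$, $W_{d\varphi}$ is nonzero and orthogonal to $X_1$ and $X_2$.
* $\Sigma$ is compact, and $\Sigma\setminus\Omega$ lies in a solvability set $U$.

Then there are admissible metrics $g_\lambda\to g_1$ in $C^0$ such that $R(g_\lambda)-R(g_1)-\chi^2$ tends uniformly to zero and is constant on $\Sigma$.

If $X_1$ is invertible on $\ker d\varphi$ throughout a ball in $\Omega$, then for large $\lambda$ the metric $g_\lambda$ is elliptic at some point of that ball.

*Proof.* We work in situation (II), with the phase defined on a small neighbourhood of $\overline\Omega$. Put
$$a=\chi\,\big[(M_{\lambda|d\varphi|_{g_1}}\sigma_*)_2\big]^{-1/2},\qquad\kappa=a+\lambda^{-2}.$$
The bracket is positive for large $\lambda$, by Lemma 1(b). We have
$$\kappa\lesssim\lambda^{1-n/2}\le\lambda^{-1},\qquad a^2M_{\lambda|d\varphi|_{g_1}}\sigma_*\to(0,\chi^2)\ \text{ in }C^\infty.\tag{8}$$
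Since $|\nabla^r\chi|\le C_{r,\delta}\chi^{1-\delta}$, we have $\nabla^r\kappa\lesssim\kappa$. Hence $\kappa$ varies by a bounded factor on balls of radius $\lambda^{-\delta}$, and (3) holds with powers of $\kappa$ as weights.

**Step 1: weighted estimates.** Let $h_i\lesssim\kappa$ be waves. We claim the following bounds in $|\cdot|_*$.

* For $p\ge3$, $\Phi^{(p)}(h_1,\dots,h_p)\lesssim\lambda^{-c}\kappa^2$.
* If $Q(h_1,h_2)$ oscillates, it differs from its frozen value by $\lesssim\lambda^{-c}\kappa^2$.

At a point $x$, split each input into a near part and a far part at radius $\lambda^{-\delta}$. Terms with only near parts are covered by Lemmas 2 and 4. By Lemma 2, a far part gains a factor $\lambda^{-2+2\delta}$.

For $p\ge3$, terms with a far part are thus $\lesssim\lambda^{-5+2\delta}$. For $p=2$, terms with exactly one far part are $\lesssim\lambda^{-3+2\delta}\kappa(x)$. Both bounds suffice, since $\kappa\ge\lambda^{-2}$.

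An oscillating term with only far parts is negligible at $x$, by Lemma 3. This proves the claim. It also shows that (5) and the estimates for conformal waves hold with weights.

**Step 2: the oscillating error.** Let $g\to g_1$ and $\sigma\to\sigma_*$ in $C^\infty$, where $\sigma$ is now a function on $\overline\Omega$. Adjust $X_1,X_2$ by projection and Gram–Schmidt, smoothly in the 2-jet of $g$, so that their hypotheses hold for $g$. Put
$$X(\zeta)=\operatorname{Re}\zeta\,X_1+\operatorname{Im}\zeta\,X_2,\qquad h_0=aX(\zeta_\sigma(\lambda\varphi)),\qquad\mathbf u=a^2M_{\lambda|d\varphi|_g}\sigma .$$
Truncating the profile at $|l|\le(\log\lambda)^2$ makes a negligible change.

For each $N$ we construct a sum $h$ of oscillating waves such that
$$h-h_0\lesssim\lambda^{-c}\kappa,\qquad\Phi(ge^h)=\Phi(g)+\mathbf u+E+O(\lambda^{-N}),\tag{9}$$
where $E$ has scale $1$ and $E\lesssim\lambda^{-c}$.

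First, an oscillating wave $k\lesssim\kappa$ with values in the span of $X_1,X_2$ satisfies
$$|Lk^\sharp|_*\lesssim\lambda^{-c}\kappa^2.\tag{10}$$
Near $\partial\Omega$ this holds because the main term of (5) vanishes. Elsewhere in $\Omega$ it holds because $\kappa\gtrsim\lambda^{-3/2}$.

Start with $h_0^\sharp$, and add conformal waves cancelling the oscillating part of $Q_1(h_0,h_0)$. By Lemma 1, the remaining frozen oscillating term in $R$ is
$$a^2(\lambda|d\varphi|)^{n-2}\mathbf q(\zeta_\sigma)=0 .$$
By Step 1 and (10), the oscillating error is $\lesssim\lambda^{-c}\kappa^2$ in $|\cdot|_*$.

Suppose this error is $\lesssim\eta\kappa^2$, with $\eta\le\lambda^{-c}$. Remove its first component by conformal waves. Split the remaining error in $R$ into two parts, using a cutoff function of $\lambda^2a$.

* *Where $\lambda^2a\ge1$,* add $k^\sharp$ with $k=X(\tilde\zeta)$, together with conformal waves cancelling the oscillating part of $2Q_1(h_0,k)$. The leading oscillating effect on $R$ is $a(\lambda|d\varphi|)^{n-2}D\mathbf q(\zeta_\sigma)\tilde\zeta$. Lemma 9 lets us cancel the error with $k\lesssim\eta\kappa^2/a\lesssim\eta\kappa$. If the error has modes up to $J\lesssim1$, use $b=1/J$ and truncate at $J(\log\lambda)^2$.
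* *Where $\lambda^2a\le2$,* the error is supported near $\partial\Omega$. Cancel it by (5), with $k$ parallel to $W_{d\varphi}$. Then $k\lesssim\lambda^2\eta\kappa^2\lesssim\eta\kappa$. The frozen value of $Q(h_0,k)$ is zero, by orthogonality and Lemma 1(b).

By Step 1 and (10), all other new oscillating terms are $\lesssim(\lambda^{-c}\eta+\eta^2)\kappa^2$. Finitely many repetitions make the oscillating error $O(\lambda^{-N})$.

The slow part of the nonlinear terms is $\mathbf u+E$. Lemmas 2–4 give $|E|_*\lesssim\lambda^{-c}\sup\kappa^2$. With (8), this proves (9).

We also need the dependence of $E$ on $(g,\sigma)$. Suppose these change by a family of scale $1$ and size $\lambda^{-j}$, with $j\ge c$. Then
$$E\text{ changes by }\lesssim\lambda^{-j-c/2}.\tag{11}$$
Indeed, magnify the change to size $\lambda^{-c/2}$, and perform the same construction along the resulting segment, parametrized by $t\in[0,1]$. By Lemma 3, $E$ has scale $1$ in $(x,t)$. It is $\lesssim\lambda^{-c}$ throughout, so $\partial_tE\lesssim\lambda^{-c}$ by (3). Evaluating at $t=\lambda^{c/2-j}$ gives (11).

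**Step 3: the slow error.** By (8) and Corollary 8, choose $g\to g_1$ in $C^\infty$ with
$$\Phi(g)+a^2M_{\lambda|d\varphi|_{g_1}}\sigma_*=F,$$
where $F$ is $\Phi(g_1)+(0,\chi^2)$ plus a constant tending to zero. Put
$$\sigma=M_{\lambda|d\varphi|_g}^{-1}M_{\lambda|d\varphi|_{g_1}}\sigma_* .$$
Then $\sigma\to\sigma_*$ in $C^\infty$, and the residual $f=F-\Phi(g)-\mathbf u-E$ is $\lesssim\lambda^{-c}$.

Suppose $f_1\lesssim\lambda^{-j}$ on $M$ and $f_2\lesssim\lambda^{-j}$ near $\Sigma$, with $j\ge c$. Cut off $f_2$ in that neighbourhood, put $k=\mathcal Bf$, and replace $g$ by $ge^k$.

Take a cutoff $\vartheta$ supported in $\Omega$ and equal to $1$ near $\Sigma\setminus U$. Readjust $\sigma$ so that $\mathbf u$ changes by exactly $(0,\vartheta(f_2-L_2k))$. The changes in $g$ and $\sigma$ have scale $1$ and size $\lambda^{-j}$.

By (11), the new residual satisfies the same bounds with $j+c/2$ in place of $j$, on a slightly smaller neighbourhood of $\Sigma$. We can keep all these neighbourhoods larger than a fixed one. After finitely many steps, $f_1=O(\lambda^{-N})$ on $M$ and $f_2=O(\lambda^{-N})$ near $\Sigma$. Throughout, $f\lesssim\lambda^{-c}$ on $M$.

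**Step 4: the exact solution.** Put $Y=d\varphi\otimes d\varphi-\frac{|d\varphi|^2}{n-2}g$. The coordinate formula for curvature and (9) give
$$W(ge^h)=W(g)-\tfrac12\lambda^2a\,X(\zeta_\sigma''(\lambda\varphi))\wedge Y+O(\lambda^{2-c}\kappa).\tag{12}$$
Here $\wedge$ is the Kulkarni–Nomizu product, so
$$(X\wedge Y)_\xi=X(\xi,\xi)Y+Y(\xi,\xi)X-X\xi\otimes Y\xi-Y\xi\otimes X\xi .$$
At $\xi=d\varphi$ this equals $\frac{n-3}{n-2}|d\varphi|^4X$. Also $\zeta_\sigma''$ is close to $-e^{i\theta}$.

Near $\partial\Omega$, the two main terms of (12) have orthogonal Jacobi operators at $d\varphi$. Elsewhere in $\Omega$ the second term dominates, and outside $\Omega$ it vanishes. So $|W(ge^h)|$ is bounded below on $M$.

Let $N\to\infty$ slowly with $\lambda$. Apply Proposition 7 with target $F-(0,(1-\vartheta_0)f_2)$, where $\vartheta_0$ is a fixed cutoff equal to $1$ on $\Sigma$ and supported close to it. This yields $g_\lambda$.

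**Step 5: ellipticity.** The curve $\zeta_{\sigma_*}''$ winds around $0$. So $\zeta_{\sigma_*}''(\lambda\varphi)$ is real at points close to the centre of the given ball. At these points, (12) shows that $W(g_\lambda)$ is asymptotic to a nonzero multiple of $X_1\wedge Y$.

Suppose $(X_1\wedge Y)_\xi=0$ with $\xi\ne0$. Contracting with $Y^{-1}$ gives $X_1(\xi,\xi)=0$. Then $Y(\xi,\xi)X_1$ has rank at most $2$, whereas $X_1$ has rank $n-1\ge3$. So $Y(\xi,\xi)=0$, and hence $X_1\xi=0$. This forces $\xi$ to be parallel to $d\varphi$, contradicting $Y(\xi,\xi)=0$. Since ellipticity is an open condition, $g_\lambda$ is elliptic at these points. ∎

## 7. Proof of Theorem B for $n=4,5$

**Admissible metrics are $C^0$-dense.** We use Lohkamp's theorem [L], as stated in [ART, Theorem 1.1]. For $n\ge3$, a metric $g$, a smooth function $k>0$ and $\epsilon>0$, there is a metric $g'$ with
$$\|g'-g\|_0<\epsilon,\qquad s_g-k-\epsilon<s_{g'}<s_g-k .$$
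Take $k=s_g+C$ with $C$ large. The space of Weyl tensors has dimension greater than $n$, so by jet transversality we may also assume $W(g')$ vanishes nowhere.

Constant sub- and supersolutions of the Yamabe equation give a conformal metric with $s=-C$ and conformal factor in $[1,1+\epsilon/C]$. This metric is admissible.

Fix an admissible $g_1$. We use two large waves. The first creates a plateau at the maximum of $R$. The second raises $R$ to that level everywhere else.

**Creating a plateau.** Choose a small ball $\Omega$ and a coordinate $\varphi$ with $W_{d\varphi}\ne0$ on $\overline\Omega$. Choose orthonormal $X_1,X_2\in TT(d\varphi)$ orthogonal to $W_{d\varphi}$, with $X_1$ invertible on $\ker d\varphi$. To find $X_1$, diagonalize $W_{d\varphi}$ on $\ker d\varphi$ at the centre, and normalize the matrix with zero diagonal and all other entries $1$. Then shrink $\Omega$ if necessary.

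Take $C>\max R(g_1)$ and put $\chi=\beta\,(C-R(g_1))^{1/2}$. Here $0\le\beta\le1$ is a bump function that is positive exactly on $\Omega$, has the required boundary behaviour, and equals $1$ on a smaller ball $\Omega_0$. Then
$$R(g_1)+\chi^2=C-(1-\beta^2)(C-R(g_1)).$$
Apply Proposition 11 with $\Sigma=\{\beta\ge\frac12\}$ and $U=\emptyset$. We obtain an admissible $g_2$, as $C^0$-close to $g_1$ as we wish. Its Robin function equals its maximum throughout $\Omega_0$, and $g_2$ is elliptic at a point of $\Omega_0$.

**Shrinking the plateau.** By Lemma 10, $g_2$ has a nonempty solvability set $U\subset\Omega_0$. Take a closed ball $D\subset U$. Let $\chi_0\ge0$ be smooth, vanish exactly on $D$, and equal $e^{-1/\operatorname{dist}(\cdot,D)}$ just outside $D$.

For small $\eta>0$, Corollary 8 gives an admissible $g_3$, close to $g_2$ in $C^\infty$, with
$$R(g_3)=R(g_2)-\eta\chi_0^2+\text{const}.$$
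The set $U$ is still a solvability set for $g_3$. The function
$$\chi=\big(\max R(g_2)-R(g_2)+\eta\chi_0^2\big)^{1/2}$$
satisfies the hypothesis of Proposition 11 with $\Omega=M\setminus D$. Moreover $R(g_3)+\chi^2$ is constant.

**The global wave.** Take a Morse function $\varphi$, and move its critical points into the interior of $D$ by a diffeomorphism. Since $D$ can be taken close to the elliptic point, $W_{d\varphi}\ne0$ near $\partial D$.

The bundle $TT(d\varphi)$ over $\overline\Omega$ has rank $d=5$ for $n=4$, and $d=9$ for $n=5$. The base has the homotopy type of a complex of dimension at most $n-1$. The Stiefel manifold $V_2(\mathbb R^d)$ is $(d-3)$-connected, and $d-3\ge n-2$. So orthonormal sections $X_1,X_2$ exist.

Over $\partial D=S^{n-1}$, their orthogonal complement has a unit section $T$. For $n=5$ this follows from its rank, and for $n=4$ from $\pi_2(SO(3))=0$. Since $d-1>n-1$, the section $T$ is homotopic to $W_{d\varphi}/|W_{d\varphi}|$. Lift this homotopy to orthonormal 3-frames and insert it along a collar. This makes $X_1,X_2$ orthogonal to $W_{d\varphi}$ near $\partial D$.

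Apply Proposition 11 to $g_3$ with $\Sigma=M$. The resulting smooth metrics have constant $s$ and constant $R$, and can be taken arbitrarily $C^0$-close to $g_1$. By Theorem A they are uniform drainage metrics. ∎

**Proof of Corollary C.** By Corollary 8 there is an admissible metric with nonconstant $R$. By the maximum principle, the only metrics of constant scalar curvature in its conformal class are its constant multiples. Rescaling multiplies $R$ by a constant and, for $n=4$, adds a multiple of the constant $s$. So none of these metrics has constant $R$. ∎
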